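\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sharp Gagliardo--Nirenberg inequalities on $H$-type groups]
{Sharp Gagliardo--Nirenberg inequalities\\ with a second moment on $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every $H$-type group we find the best constant and all the extremals in a family of
inequalities which joins the sharp Sobolev inequality to Heisenberg's uncertainty
principle. The extremals are explicit and include all the Poisson kernels of the extension
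problem for the sublaplacian.
\end{abstract}

\maketitle

\section{Introduction and main results}

The study of best constants for the sublaplacian goes back to Jerison and Lee \cite{JL},
who found the extremals of the $L^2$ Sobolev inequality on the Heisenberg group $\H^n$.
Frank and Lieb \cite{FL} extended their theorem to the conformally invariant fractional
powers of the sublaplacian. On a general $H$-type group the corresponding functions were
studied by Garofalo and Vassilev \cite{GV}. Q.~Yang \cite{Y} proved that they give the best
Sobolev constant, Z.~Yang \cite{Yz} showed that there are no other extremals, and Wang and
Yang \cite{WY} obtained sharp inequalities for fractional powers. In all these Sobolev
inequalities the exponent is the critical one.

On $\R^d$ explicit extremals are known below the critical exponent as well. Del Pino and
Dolbeault \cite{DD} showed that every power of the Aubin--Talenti function with exponent
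larger than one is extremal for a Gagliardo--Nirenberg inequality. This can be proved by
symmetrisation, by optimal transport \cite{CNV}, or, following Bakry, by applying the
Sobolev inequality in a higher dimension \cite[Chapter 6]{BGL}.

Less is known for the sublaplacian. The best constants in subcritical Gagliardo--Nirenberg
inequalities have been expressed in terms of ground states \cite{RTY}, and Lv et al
\cite{LTZZ} have recently proved that the ground state on $\H^n$ is unique when $n$ is
large. No formula for it is available. There are also sharp inequalities of
Caffarelli--Kohn--Nirenberg type with weights from the first layer \cite{RS}. They come from
an integration by parts in that layer, and their constants do not depend on the centre of
the group. We know of no earlier subcritical family, even on $\H^1$, whose extremals are the
powers of the Jerison--Lee function.

These powers already play a central role in another problem. Let $N$ be an $H$-type group
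with elements $(v,z)\in\R^{2n}\times\R^m$, horizontal gradient $\nabla$, sublaplacian
$\mathcal L$ and homogeneous dimension $Q=2(n+m)$. Let
$$
\varphi_{s,\rho}(v,z)=\big((\rho^2+|v|^2)^2+16|z|^2\big)^{-\frac{n+m+s}{2}},
\qquad s\in\R,\quad\rho>0 .
$$
The Sobolev extremal is $\varphi_{-1,\rho}$. Roncal and Thangavelu \cite{RT} proved that
for $s>0$ a multiple of $\varphi_{s,\rho}$ is the Poisson kernel of the extension problem
introduced on $\H^n$ by Frank et al \cite{FGMT}, and that for $-1<s<0$ the function
$\varphi_{s,\rho}$ is extremal for a fractional Hardy inequality. In this article we show
that each $\varphi_{s,\rho}$ with $s>-1$ is extremal for a scale invariant inequality of
Gagliardo--Nirenberg type, and that this property characterises it.

All functions below are real valued. Write $2^*=2Q/(Q-2)$. For $2<r\le2^*$ let
$\mathcal D_r$ be the space of functions $u$ with $\nabla u\in L^2(N)$ and
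$(1+|v|^2)|u|^r\in L^1(N)$, and put
\begin{equation}\label{eq:par}
\theta=1-Q\Big(\frac12-\frac1r\Big),\qquad \beta=\frac r{r-2},
\end{equation}
\begin{equation}\label{eq:Z}
Z=4^n\pi^{n+m/2}\,\frac{\Gamma(2\beta-n-m)\,\Gamma(\beta-\frac m2)}
{\Gamma(2\beta-m)\,\Gamma(\beta)},
\end{equation}
\begin{equation}\label{eq:C}
C_r=\frac{Z^{1/\beta}}{(r-2)^2}\Big(\frac{4n}{2\beta-n-m-1}\Big)^{1+\theta}.
\end{equation}

\begin{thm}\label{thm:main}
Let $N$ be any $H$-type group and let $2<r<2^*$. Then for every $u\in\mathcal D_r$
\begin{equation}\label{eq:main}
\int_N|\nabla u|^2\,dv\,dz\ \Big(\int_N|v|^2|u|^r\,dv\,dz\Big)^{\theta}
\ge C_r\Big(\int_N|u|^r\,dv\,dz\Big)^{\theta+\frac2r}.
\end{equation}
Equality holds if and only if
$$
u(v,z)=c\,\varphi_{s,\rho}(v,z-z_0),\qquad s=\frac2{r-2}-n-m,
$$
for some $c\in\R$, $\rho>0$ and $z_0\in\R^m$.
\end{thm}

As $r$ decreases from $2^*$ to $2$, the parameter $s$ runs through $(-1,\infty)$. At
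$r=2^*$ we have $\theta=0$ and \eqref{eq:main} is the sharp Sobolev inequality. As $r\to2$
it becomes the uncertainty principle
$\|\nabla u\|_2\,\||v|u\|_2\ge n\|u\|_2^2$. On $\H^1$ the case $r=3$ reads
$$
\Big(\int_{\H^1}|\nabla u|^2\Big)^3\int_{\H^1}|v|^2|u|^3
\ge\frac{32\pi^2}{27}\Big(\int_{\H^1}|u|^3\Big)^3 .
$$
The inequality fails with any positive constant when $r>2^*$, as one sees by concentrating
$u$ at a point with $v\neq0$, and when $r<2$, as one sees by stretching $u$ in $z$.

Theorem \ref{thm:main} gives sharp inequalities for weighted $L^p$ norms of the gradient.

\begin{cor}\label{cor:Lp}
Let $2\le p<q<\infty$ with $\frac1p-\frac1q<\frac1Q$. Define $r$ by
$\frac12-\frac1r=\frac1p-\frac1q$ and $\theta$ by \eqref{eq:par}. If $u$ is locally
Lipschitz and $(1+|v|^2)|u|^q\in L^1(N)$, then
$$
\Big(\int_N|v|^{2-p}|\nabla u|^p\Big)^{\frac2p}
\Big(\int_N|v|^2|u|^q\Big)^{\theta+1-\frac2p}
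\ge\frac{r^2}{q^2}\,C_r\Big(\int_N|u|^q\Big)^{\theta+\frac2r}.
$$
Equality holds if and only if $u=c\,\varphi_{s,\rho}(v,z-z_0)$ with $s=\frac p{q-p}-n-m$.
\end{cor}

\begin{rem}
The second moment is dictated by the extremals. By \eqref{eq:LB} below they satisfy
$\mathcal Lu=(c_1-c_2|v|^2)u^{r-1}$. In the Euclidean case $m=0$, the weight $|v|^2$ is a
function of $u$, and this is the equation of Del Pino and Dolbeault. When $m\ge1$ it is
not. In particular, we do not determine the best constants in the unweighted
Gagliardo--Nirenberg inequalities.
\end{rem}

The Euclidean proofs do not appear to carry over. No rearrangement suited to the horizontal
gradient is known. Bakry's argument would require an $H$-type group with the same first
layer and $2(s+1)$ more central dimensions. Such a group exists for at most finitely many
$s>-1$, and for none when $N=\H^1$.

We begin instead, as in \cite{FL,HW,Y}, with Hersch's device \cite{H}: we normalise a centre
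of mass and add up the second variations in the directions of the coordinates of a map into
a sphere. At $r=2^*$ the sum is the reverse of a Hardy inequality, and this identifies the
extremals. For $r<2^*$ it does not. What we obtain from it is a bound for the distance from
a minimising sequence to $\varphi_{s,\rho}$, in terms of the amount by which the sequence
improves on $\varphi_{s,\rho}$ (Proposition \ref{prop:A}). An expansion in the spirit of
Bianchi and Egnell \cite{BE} shows that such an improvement cannot be small without being
zero, and we conclude by continuity in $r$, starting from Yang's theorem. Perturbation from
a known sharp inequality was used on $\R^d$ in \cite{DMN} for parameters close to the known
ones. Here Proposition~\ref{prop:A} lets us continue through the whole range.

The paper is arranged as follows. Section \ref{sec:prelim} contains the facts about
$H$-type groups and Hardy inequalities that we need. Minimising sequences are studied in
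Section~\ref{sec:min}. In Section \ref{sec:cont} we carry out the continuation and prove
Theorem \ref{thm:main} and Corollary~\ref{cor:Lp}.

\section{Preliminaries on $H$-type groups}\label{sec:prelim}

\subsection{$H$-type groups and the sublaplacian}

We realise $N$ as $\R^{2n}\times\R^m$, $n,m\ge1$, with the product
$$
(v,z)(v',z')=\big(v+v',z+z'+\tfrac12[v,v']\big).
$$
The maps $J_z$ defined by $J_zv\cdot v'=z\cdot[v,v']$ are skew symmetric and satisfy
$J_z^2=-|z|^2I$, see \cite{K}. Let $J_1,\dots,J_m$ correspond to the standard basis of
$\R^m$. The vectors $v,J_1v,\dots,J_mv$ are orthogonal and have the same length, so that
$m\le2n-1$. We write $x=(v,z)$, $dx=dv\,dz$, $\delta_tx=(tv,t^2z)$,
$|x|=(|v|^4+16|z|^2)^{1/4}$ and
$$
h=n+m=Q/2 .
$$
The left invariant horizontal gradient and the sublaplacian are
$$
\nabla u=(X_1u,\dots,X_{2n}u)=\nabla_vu+\frac12\sum_{k=1}^m(\partial_{z_k}u)J_kv,
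\qquad\mathcal L=-\sum_{j=1}^{2n}X_j^2 .
$$

Let $\dot S^1$ be the completion of $C_0^\infty(N)$ in the norm $\|\nabla u\|_2$. It embeds
continuously in $L^{2^*}(N)$ and compactly in $L^2_{\rm loc}(N)$, see \cite{F}. If
$u\in\mathcal D_r$, then H\"older's inequality and $r\le2^*$ give
$R^{-2}\int_{R<|x|<2R}u^2\to0$ as $R\to\infty$. By cutting off and mollifying we see that
$C_0^\infty(N)$ is dense in $\mathcal D_r$, and that $\mathcal D_r\subset\dot S^1$.

The only sharp inequality that we assume is \cite[Theorem 1.2]{Y}.

\begin{thm}[Q. Yang]\label{thm:Y}
The infimum of $\|\nabla u\|_2^2/\|u\|_{2^*}^2$ over $\dot S^1\setminus\{0\}$ is attained
at $u=\varphi_{-1,2}$.
\end{thm}

\subsection{Hardy inequalities}

Throughout the paper we use the functions
$$
y=\tfrac14|v|^2,\qquad Y=1+y,\qquad B=Y^2+|z|^2 .
$$
Thus $\varphi_{s,2}$ is a multiple of $B^{-(h+s)/2}$. Integrating first in $z$ and then in
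$v$ we find, for $\beta\ge h$,
\begin{equation}\label{eq:int}
\int_NB^{-\beta}\,dx=Z,\qquad\int_Ny\,B^{-\beta}\,dx=\frac{nZ}{2\beta-h-1},
\end{equation}
with $Z$ as in \eqref{eq:Z}. Since $\nabla y=v/2$ and $\nabla z_k=J_kv/2$, we have
$$
\nabla B=Yv+J_zv,\qquad|\nabla B|^2=4yB,\qquad-\mathcal LB=2n+2(h+1)y .
$$
Consequently, for $a>0$,
\begin{equation}\label{eq:LB}
\mathcal LB^{-a}=2a\big(n-(2a+1-h)y\big)B^{-a-1},
\end{equation}
and an integration by parts gives the ground state representation
\begin{equation}\label{eq:gs}
\int_N|\nabla f|^2=\int_NB^{-2a}|\nabla(B^af)|^2
+2a\int_N\big(n-(2a+1-h)y\big)\frac{f^2}B
\end{equation}
for $f\in C_0^\infty(N)$. The choices $a=(h-1)/2$ and $a=(h-1)/4$ yield
\begin{equation}\label{eq:hardy}
n(h-1)\int_N\frac{f^2}B\le\int_N|\nabla f|^2,\qquad
\frac{(h-1)^2}4\int_N\frac{yf^2}B\le\int_N|\nabla f|^2 .
\end{equation}
The first is the local case of the Hardy inequality with non-homogeneous weight in
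\cite{RT}. By density, \eqref{eq:gs} and \eqref{eq:hardy} hold on $\dot S^1$. Moreover
$\int_{|x|>R}f^2/B\le\|f\|_{2^*}^2(\int_{|x|>R}B^{-h})^{1/h}$, so the embedding of
$\dot S^1$ in $L^2(N,B^{-1}dx)$ is compact.

\begin{lem}\label{lem:rough}
For $2<r\le2^*$ there is a constant $C$ such that
\begin{equation}\label{eq:HS}
\int_N|v|^{-r\theta}|f|^r\le C\|\nabla f\|_2^r,\qquad f\in\dot S^1 .
\end{equation}
In particular \eqref{eq:main} holds with some positive constant in place of $C_r$.
\end{lem}

\begin{proof}
The exponent $\ell(r)=r\theta=2h-r(h-1)$ is affine in $r$, lies in $[0,2)$, and satisfies
$\ell(2r-2)=2\ell(r)-2$. Since $v\cdot\nabla=v\cdot\nabla_v$, integration by parts against
$|v|^{-\ell}v$ gives, for $f\in C_0^\infty(N)$,
$$
(2n-\ell)\int_N|v|^{-\ell}|f|^r\le r\|\nabla f\|_2
\Big(\int_N|v|^{2-2\ell}|f|^{2r-2}\Big)^{1/2}.
$$
So \eqref{eq:HS} for $2r-2$ implies \eqref{eq:HS} for $r$. Starting from the Sobolev
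inequality we obtain it for $r=2+2^{-k}(2^*-2)$, $k\ge0$, and H\"older's inequality gives
the remaining exponents. For the last assertion we optimise over $R$ in
$$
\int_N|f|^r\le R^{\ell}\int_N|v|^{-\ell}|f|^r+R^{-2}\int_N|v|^2|f|^r .\qedhere
$$
\end{proof}

\subsection{A map into the sphere and the centre of mass}

Define $\omega=(\omega_0,\dots,\omega_{m+2n})$, with values in
$\R\times\R^m\times\R^{2n}$, by
$$
\omega=\frac1B\big(B-2Y,\ 2z,\ Yv-J_zv\big).
$$
This is the map used in \cite{Y,Yz}. It satisfies
\begin{equation}\label{eq:omega}
\sum_j\omega_j^2=1,\qquad\sum_j|\nabla\omega_j|^2=\frac{2n}B .
\end{equation}
We recall the verification. The first identity follows from $|Yv-J_zv|^2=4yB$. The
horizontal derivative of $Yv-J_zv$ is the matrix
$YI-J_z+\frac12v\otimes v-\frac12\sum_kJ_kv\otimes J_kv$, whose squared Hilbert--Schmidt
norm is $2nB+4(m+1)y^2+4(1-m)yY$. Adding $\sum_k|2\nabla z_k|^2=4my$ and
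$|\nabla(B-2Y)|^2=|\nabla B|^2-8yY+4y$, we get
$\sum_j|\nabla(B\omega_j)|^2=2nB+|\nabla B|^2$, which is equivalent to the second identity.

We need to place the centre of mass at a point other than the origin. For $\theta=0$ the
following lemma is in \cite[Section 2]{Yz}, and our proof is of the same kind.

\begin{lem}\label{lem:centre}
Let $0\le\theta<1$ and let $\nu$ be an absolutely continuous probability measure on $N$.
There are $t>0$ and $x_0\in N$ such that the image $\nu'$ of $\nu$ under
$x\mapsto\delta_{1/t}(x_0^{-1}x)$ satisfies
\begin{equation}\label{eq:centre}
\int_N\omega_0\,d\nu'=-\theta,\qquad\int_N\omega_j\,d\nu'=0\quad(j\ge1).
\end{equation}
\end{lem}

\begin{proof}
Consider the $C^1$ function
$$
F(t,x_0)=\int_N\log\frac{B(\delta_{1/t}(x_0^{-1}x))}{B(x)}\,d\nu(x)+2(1-\theta)\log t .
$$
As $B(x)$ is comparable to $(1+|x|)^4$,
$$
F(t,x_0)=4\int_N\log\frac{t+|x_0^{-1}x|}{1+|x|}\,d\nu(x)-2(1+\theta)\log t+O(1).
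$$
Let $L=1+t+|x_0|$. The quotient in the last integral is at least $ct/L$ everywhere, and at
least $c_RL$ on the set where $|x|\le R$ and $|x_0^{-1}x|\ge1/R$. We choose $R$ so that, for
every $x_0$, the complement of this set has measure at most $(1-\theta)/4$. Then
$$
F(t,x_0)\ge(1-\theta)\log L+(1+3\theta)\log(L/t)-C,
$$
and so $F$ attains its minimum. Let $\nu'$ correspond to a minimum point. The maps
$x\mapsto\delta_{1/t}(x_0^{-1}x)$ form a group, and hence the function $F$ built from
$\nu'$ is minimal at $(1,0)$. Its derivatives there are $-2\int(\omega_0+\theta)\,d\nu'$ in
$t$ and $-\int\omega_j\,d\nu'$, $j\ge1$, in the coordinates of $x_0$.
\end{proof}

\section{An estimate for minimising sequences}\label{sec:min}

\subsection{The variational problem}\label{subsec:var}

Fix $2<r\le2^*$. Besides \eqref{eq:par} we use the parameters
$$
\gamma=\frac1{r-2},\qquad\kappa=1+\theta,\qquad b=2\beta-h-1 .
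$$
They are related by
\begin{equation}\label{eq:rel}
\beta=r\gamma=2\gamma+1\ge h,\qquad\theta\beta=\beta-h,\qquad b=\kappa\beta-1 .
\end{equation}
Let $\phi=B^{-\gamma}$, and let $\av F$ denote the integral of $F$ against the probability
measure $Z^{-1}\phi^r\,dx=Z^{-1}B^{-\beta}dx$. For $0\ne u\in\mathcal D_r$ let $\nu_u$ be
the probability measure proportional to $|u|^rdx$, let $\bar v=\int v\,d\nu_u$, and put
$$
E(u)=\frac1Z\int_N|\nabla u|^2,\quad M(u)=\frac1Z\int_N|u|^r,\quad
V(u)=\frac14\int_N|v-\bar v|^2\,d\nu_u .
$$
By \eqref{eq:int}, $M(\phi)=1$,
$$
V_0:=V(\phi)=\av y=\frac nb,\qquad E_0:=E(\phi)=4\gamma^2V_0 .
$$
We define
$$
\xi(u)=\frac{V(u)}{V_0},\qquad\Phi_r(u)=\frac{E(u)\,\xi(u)^\theta}{E_0\,M(u)^{2/r}},
\qquad\sigma(r)=\inf_{0\ne u\in\mathcal D_r}\Phi_r(u).
$$
The quotient $\Phi_r$ is unchanged by left translations, dilations, multiplication by
nonzero constants and passage to $|u|$. Also $\int|v|^2d\nu_u=4V(u)+|\bar v|^2$ and
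$C_r=E_0(4V_0)^\theta Z^{1/\beta}$. Therefore the best constant in \eqref{eq:main} is
$\sigma(r)C_r$. We have $0<\sigma(r)\le\Phi_r(\phi)=1$ by Lemma \ref{lem:rough}, and
$\sigma(2^*)=1$ by Theorem \ref{thm:Y}. We must show that $\sigma(r)=1$ for all $r$.

Call $u$ \emph{normalised} if $u\ge0$, $M(u)=1$ and $\nu_u$ satisfies \eqref{eq:centre}. By
Lemma \ref{lem:centre} every $u\neq0$ can be normalised without changing $\Phi_r(u)$. For
normalised $u$ we write
$$
\psi=u/\phi,\qquad\eta(u)=1-\av{\psi^2}=1-\frac1Z\int_N\frac{u^2}B .
$$
Since $\av{\psi^r}=1$, H\"older's inequality shows that $\eta(u)\ge0$, with equality only
for $u=\phi$. The main result of this section is the following.

\begin{prop}\label{prop:A}
Let $2<r<2^*$ and let $u_k$ be normalised functions with $\Phi_r(u_k)\to\sigma(r)$. Then
$$
\limsup_{k\to\infty}\eta(u_k)\le1-\sigma(r).
$$
\end{prop}

\subsection{An elementary inequality}

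The proof of Proposition \ref{prop:A} will reduce to a statement about four real numbers.

\begin{lem}\label{lem:elem}
Let $2<r<2^*$ and $\Lambda_0=\frac{\theta\beta^2}{b(h-1)}$. There is $\Lambda_1>\Lambda_0$,
depending only on $n,m,r$, with the following property. If $\xi>0$, $A\ge0$ and $a,t\in\R$
satisfy
\begin{equation}\label{eq:constr}
a+A\ge1-t,\qquad t\le\frac h{n\xi},
\end{equation}
and if
\begin{equation}\label{eq:Lambda}
\Lambda:=\xi t^2-1+2a+\kappa b\,a^2+2\kappa\beta A
\end{equation}
is less than $\Lambda_1$, then $1+\theta\Lambda\ge\max\{\xi^\theta,(1-\theta)/\kappa\}$.
\end{lem}

\begin{proof}
Put
$$
\alpha=\frac{1-\theta}2,\quad\zeta=\frac1{1+\kappa b},\quad
G(d)=\frac d{1+\zeta d},\quad d_1=6\theta+2(h-2)\kappa .
$$
Since $(1-\theta)b=h\kappa-1+\theta$, we have
\begin{equation}\label{eq:az}
\frac\alpha\zeta=\frac{h\kappa^2-\theta(1-\theta)}2=1+\frac{\kappa d_1}4 .
\end{equation}
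In particular $\zeta\le\alpha$. Let $\xi_1=h$ if $h\ge3$, and $\xi_1=1+6\theta$ if $h=2$.
Then $\xi_1\le1+d_1$. Also $\xi_1\le\kappa\beta$, which for $h=2$ amounts to
$6\theta^2-3\theta+1\ge0$.

For $0\le\lambda\le\kappa\beta$ we have $2\kappa\beta A\ge2\lambda(1-t-a)$. Minimising
over $a$ we obtain
\begin{equation}\label{eq:lam}
\Lambda\ge\xi t^2-2\lambda t+2\lambda-1-\frac{(\lambda-1)^2}{\kappa b}.
\end{equation}
Let $0<\xi'\le\min\{\xi,\xi_1\}$. The number $\lambda=\xi'/(1+\zeta(\xi'-1))$ is at most
$\max\{1,\xi'\}\le\kappa\beta$. Inserting it in \eqref{eq:lam} and using
$\xi t^2-2\lambda t\ge-\lambda^2/\xi'$, we get
\begin{equation}\label{eq:G}
\Lambda\ge G(\xi'-1).
\end{equation}

We now choose $\Lambda_1>\Lambda_0$ so that $\xi>\xi_1$ forces $\Lambda\ge\Lambda_1$.
Suppose first that $h=2$ and $\theta\le1/2$. Then
$$
\Lambda_0=\frac{4\theta}{(1-\theta)(1+3\theta)}<\frac{6\theta}{1+3\theta(1-\theta)}
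\le G(6\theta),
$$
the strict inequality being equivalent to $3\theta^2<1$. By \eqref{eq:G} with $\xi'=\xi_1$
we may take $\Lambda_1=G(6\theta)$. In the remaining cases either $h\ge3$, and then
$n\ge2$, or $h=2$ and $\xi_1>4$. So $\xi>\xi_1$ implies $t\le1/2$ by \eqref{eq:constr}. The
number $\lambda=1+\kappa b/2$ is at most $\kappa\beta$, because $b\le2\beta-3$, and
\eqref{eq:lam} gives $\Lambda\ge\kappa b/4$. On the other hand
$hb/\beta=(h-1)+(h+1)\theta$, whence $h^2b^2\ge4(h^2-1)\theta\beta^2$ and
$$
\Lambda_0\le\frac{h^2}{(h-1)^2(h+1)}\cdot\frac b4<\frac{\kappa b}4 .
$$
Indeed, the first factor is less than $1$ if $h\ge3$, and equals $4/3<\kappa$ if $h=2$ and
$\theta>1/2$. We may therefore take $\Lambda_1=\kappa b/4$.

Thus $\Lambda<\Lambda_1$ implies $\xi\le\xi_1$, and then $\Lambda\ge G(d)$ with
$d=\xi-1\in(-1,d_1]$. As $G(d)\ge-1/(1-\alpha)=-2/\kappa$, we have
$1+\theta\Lambda\ge(1-\theta)/\kappa$. It remains to show that
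$1+\theta G(d)-(1+d)^\theta\ge0$ on $(-1,d_1]$. This function vanishes at $0$, and its
derivative has the sign of $(1+d)^\alpha-1-\zeta d$. For $d\le0$ we have
$(1+d)^\alpha-1\le\alpha d\le\zeta d$. For $0\le d\le d_1$, the convexity of
$(1+x)^{\alpha-1}$, Bernoulli's inequality and \eqref{eq:az} give
$$
(1+d)^\alpha-1\ge\frac{\alpha d}{(1+d/2)^{1-\alpha}}\ge\frac{\alpha d}{1+\kappa d/4}
\ge\zeta d .
$$
The minimum is therefore attained at $d=0$.
\end{proof}

\subsection{The second variation: proof of Proposition \ref{prop:A}}

We write $u=u_k$, $\nu=\nu_u$, $E=E(u)$, $V=V(u)$ and $\xi=\xi(u)$. The symbol $o(1)$ refers
to $k\to\infty$. Let
$$
\chi_0=\omega_0+\theta=\kappa-\frac{2Y}B,\qquad\chi_j=\omega_j\quad(j\ge1).
$$
These functions have mean zero with respect to $\nu$, and by \eqref{eq:omega}
\begin{equation}\label{eq:chi}
\sum_j\chi_j^2=1-\theta^2+2\theta\chi_0,\qquad\sum_j|\nabla\chi_j|^2=\frac{2n}B .
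\end{equation}
Put
$$
c_j=\frac1{4V}\int_N|v-\bar v|^2\chi_j\,d\nu,\qquad e_j=\int_Nv\,\chi_j\,d\nu\in\R^{2n},
$$
$$
I(\chi)=\frac1{ZE}\int_N\big(\chi|\nabla u|^2+u\,\nabla u\cdot\nabla\chi\big).
$$
For small $\epsilon$ the function $u_\epsilon=(1+\epsilon\chi_j)^{1/r}u$ lies in
$\mathcal D_r$, has $M(u_\epsilon)=1$, and satisfies
\begin{align*}
\frac{V(u_\epsilon)}V&=1+\epsilon c_j-\epsilon^2\frac{|e_j|^2}{4V},\\
\frac{E(u_\epsilon)}E&=1+\frac{2\epsilon}rI(\chi_j)
+\frac{\epsilon^2}{r^2}\Big(\frac1{ZE}\int_Nu^2|\nabla\chi_j|^2-(r-2)I(\chi_j^2)\Big)
+O(\epsilon^3).
\end{align*}
All the coefficients and the implied constant are bounded independently of $k$. This
follows from $|\chi_j|\le2$, \eqref{eq:chi}, \eqref{eq:hardy} and the Cauchy--Schwarz
inequality. Now $\log\Phi_r(u_\epsilon)-\log\Phi_r(u)\ge-o(1)$ uniformly in $\epsilon$.
Hence, in the expansion of the left hand side, the coefficient of $\epsilon$ is $o(1)$ and
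that of $\epsilon^2$ is at least $-o(1)$. The first fact says that
\begin{equation}\label{eq:first}
\frac2rI(\chi_j)=-\theta c_j+o(1),
\end{equation}
and the second then becomes
$$
\frac1{ZE}\int_Nu^2|\nabla\chi_j|^2\ge(r-2)I(\chi_j^2)
+r^2\theta\Big(\frac{|e_j|^2}{4V}+\frac\kappa2c_j^2\Big)-o(1).
$$
We sum over $j$. By \eqref{eq:chi} and \eqref{eq:first},
$\sum_jI(\chi_j^2)=1-\theta^2-r\theta^2c_0+o(1)$. Multiplying by $E_0/(2n)=2\gamma^2/b$ and
discarding the terms $c_j^2$ with $j\ge1$, we obtain
\begin{multline}\label{eq:second}
\frac{E_0\av{\psi^2}}E\ge\frac{(\beta-1)(1-\theta^2)}b\\
+\frac\theta b\Big(\frac{\beta^2}{2V}\sum_j|e_j|^2+\kappa\beta^2c_0^2-2\theta\beta c_0\Big)
-o(1).
\end{multline}

The moments on the right are linked through the quantity
$$
T=\int_N\frac{yY}B\,d\nu .
$$
First, $v\cdot(Yv-J_zv)=4yY$, so the $2n\times2n$ matrix with columns $e_j$, $j>m$, has
trace $4T$. Therefore
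\begin{equation}\label{eq:m1}
\sum_j|e_j|^2\ge|e_0|^2+\frac{8T^2}n .
\end{equation}
Secondly, $\int y\,d\nu=V+|\bar v|^2/4$, and so
\begin{equation}\label{eq:m2}
Vc_0=\kappa V-2T+\frac\kappa4|\bar v|^2-\frac12\bar v\cdot e_0
\ge\kappa V-2T-\frac{|e_0|^2}{4\kappa}.
\end{equation}
Thirdly, $yY\le B-Y$ and $\int(Y/B)\,d\nu=\kappa/2$, which gives
\begin{equation}\label{eq:m3}
T\le1-\frac\kappa2=\frac h{2\beta}.
\end{equation}
Define $a$, $t$ and $A$ by
$$
\beta c_0=1+ba,\qquad t=\frac{2\beta T}{bV},\qquad A=\frac{\beta|e_0|^2}{4\kappa bV}.
$$
Since $bV=n\xi$ and $\kappa\beta=b+1$, the estimates \eqref{eq:m2} and \eqref{eq:m3} are
exactly the conditions \eqref{eq:constr}. By \eqref{eq:m1}, the expression in large
parentheses in \eqref{eq:second} is at least $b(\Lambda+1)+1-\theta$, with $\Lambda$ as in
\eqref{eq:Lambda}. As $(\beta-1)(1-\theta^2)+\theta(1-\theta)=(1-\theta)b$, we arrive at
\begin{equation}\label{eq:lower}
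\frac{E_0\av{\psi^2}}E\ge1+\theta\Lambda-o(1).
\end{equation}

On the other hand, the first Hardy inequality in \eqref{eq:hardy} gives
$$
\frac{E_0\av{\psi^2}}E\le\frac{E_0}{n(h-1)}=\frac{(\beta-1)^2}{b(h-1)}=1+\theta\Lambda_0 .
$$
Since $\theta>0$, it follows that $\Lambda<\Lambda_1$ for large $k$, and Lemma
\ref{lem:elem} applies. From $1+\theta\Lambda\ge(1-\theta)/\kappa$ and \eqref{eq:lower} we
see that $E$ stays bounded. From $1+\theta\Lambda\ge\xi^\theta$ we then get
$$
1-\eta(u)=\av{\psi^2}\ge\frac E{E_0}\,\xi^\theta-o(1)=\sigma(r)-o(1).
$$
This proves Proposition \ref{prop:A}.\qed

\section{Sharp inequalities for the sublaplacian}\label{sec:cont}

\subsection{Continuity of the best constant}

In this subsection and the next we assume that
\begin{equation}\label{eq:hyp}
2<r_1<r_2<\dots,\qquad r_k\to r_*\le2^*,\qquad\sigma(r_*)=1 .
\end{equation}

\begin{lem}\label{lem:cont}
Under the assumption \eqref{eq:hyp}, $\sigma(r_k)\to1$.
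\end{lem}

\begin{proof}
By scaling we can find $u_k\ge0$ in $\mathcal D_{r_k}$ with
$$
\int_Nu_k^{r_k}=\int_N|v|^2u_k^{r_k}=1,\qquad
\|\nabla u_k\|_2^2\le\sigma(r_k)C_{r_k}+\frac1k .
$$
Fix $r_0\in(2,r_1)$ and let $0<\epsilon<1<R,L$. By \eqref{eq:HS} with exponents $r_0$ and
$2^*$,
$$
\int_{u_k<\epsilon}u_k^{r_k}\le R^{-2}+CR^2\epsilon^{r_1-r_0},\qquad
\int_{u_k>L}u_k^{r_k}\le CL^{r_*-2^*}.
$$
If $r_*<2^*$, we apply \eqref{eq:main} with exponent $r_*$ to $w_k=\min\{u_k,L\}$. We have
$\|\nabla w_k\|_2\le\|\nabla u_k\|_2$ and
$$
\int_N|v|^2w_k^{r_*}\le L^{r_*-r_k},\qquad
\int_Nw_k^{r_*}\ge\epsilon^{r_*-r_k}\int_{\epsilon\le u_k\le L}u_k^{r_k}.
$$
Letting $k\to\infty$, then $\epsilon\to0$, and then $R,L\to\infty$, we get
$\liminf\|\nabla u_k\|_2^2\ge C_{r_*}$. If $r_*=2^*$, we reach the same conclusion by
applying Theorem \ref{thm:Y} to $u_k$ itself, with no truncation. The lemma follows because
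$C_r$ is continuous in $r$.
\end{proof}

\subsection{Expansion near the extremal}

The next proposition has to cover $r_*=2^*$, so its proof must be uniform as $\theta\to0$.

\begin{prop}\label{prop:B}
Assume \eqref{eq:hyp}. Let $u_k$ be normalised for the exponent $r_k$, and suppose that
$0<\eta(u_k)\to0$. Then
$$
\liminf_{k\to\infty}\frac{\log\Phi_{r_k}(u_k)}{\eta(u_k)}\ge0 .
$$
\end{prop}

\begin{proof}
Suppose that $\log\Phi_{r_k}(u_k)\le-c\,\eta(u_k)$ along a subsequence, with $c>0$. We pass
to further subsequences freely and mostly omit the index $k$. Constants are independent of
$k$. Put
$$
g=\psi-1,\qquad f=\phi g=u-\phi,\qquad\mathcal E(g)=\frac1Z\int_N\phi^2|\nabla g|^2,
$$
$$
\Theta=\frac2r(\psi^r-1)-(\psi^2-1).
$$
Then $\av\Theta=\eta$. Since $\psi\ge0$ and $r_1\le r\le2^*$, the function $\Theta$ is
comparable to $g^2+|g|^r$, and $\Theta=(r-2)g^2+O(|g|^3)$ for $|g|\le1/2$. In particular
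$\av{g^2}\le C\eta$, and we may assume that $\psi\to1$ almost everywhere. Let
$$
P=\frac r{2V_0}\av{y(\psi^2-1)},\qquad W=\frac r{2V_0}\av{y\Theta}\ge0 .
$$
From \eqref{eq:gs} with $a=\gamma$, applied to $u$ and to $\phi$, and from
$\psi^r=1+\frac r2(\psi^2-1+\Theta)$, we obtain the exact identities
\begin{equation}\label{eq:exact}
\begin{gathered}
\frac{E(u)}{E_0}=1+\frac{\mathcal E(g)-2\gamma n\eta}{E_0}-\theta P,\\
\xi(u)=1+P+W-\frac{|\bar v|^2}{4V_0},\qquad\bar v=\frac r2\av{v(\psi^2-1+\Theta)} .
\end{gathered}
\end{equation}

\emph{Step 1: the size of $g$.} Since
$V(u)=\frac18\iint|v-v'|^2d\nu_u\,d\nu_u$, Fatou's lemma gives $\liminf\xi(u)\ge1$. As
$\Phi_r(u)\le1$, it follows that $\limsup E(u)/E_0\le1$. Let $\phi_*$ be the function
$\phi$ for the exponent $r_*$. We have $\phi\to\phi_*$ in $\dot S^1$ by dominated
convergence, and $u\to\phi_*$ weakly in $\dot S^1$. Hence $u\to\phi_*$ strongly and
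$E(f)\to0$. Set $\tau^2=\mathcal E(g)+\eta$. By \eqref{eq:gs} and \eqref{eq:hardy},
\begin{equation}\label{eq:tau}
\tau\to0,\qquad\av{(1+y)g^2}\le CE(f)\le C\big(\mathcal E(g)+2\gamma n\av{g^2}\big)
\le C\tau^2 .
\end{equation}
The Cauchy--Schwarz inequality now gives $|\av{yg}|\le C\tau$, $|\av{vg}|\le C\sqrt\eta$
and $|\av{v\Theta}|\le C\sqrt{\eta W}$. Therefore
$$
P=\frac r{V_0}\av{yg}+O(\tau^2),\qquad
|\bar v|^2\le r^2|\av{vg}|^2+C\tau^3+C\tau W,
$$
and so
$$
\xi(u)\ge\Big(1+P-\frac{r^2}{4V_0}|\av{vg}|^2-C\tau^3\Big)\big(1+(1-C\tau)W\big).
$$
We take logarithms and use \eqref{eq:exact}. The terms linear in $P$ cancel, and
\begin{equation}\label{eq:exp}
\log\Phi_r(u)\ge\frac{\mathcal E(g)-2\gamma n\eta}{E_0}-\mathcal K(g)
+(1-C\tau)\,\theta\log(1+W)-C\tau^3,
\end{equation}
where
$$
\mathcal K(g)=\frac{\theta\kappa r^2}{2V_0^2}\av{yg}^2+\frac{\theta r^2}{4V_0}|\av{vg}|^2 .
$$
For every $R$ we have $\av{yg}^2\le CR^2\eta+C\av{y\mathbf 1_{y>R}}\tau^2$. Here
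$\av{y\mathbf 1_{y>R}}\to0$ as $R\to\infty$, uniformly in $k$, because
$yB^{-\beta}\le yB^{-h}\in L^1(N)$. We fix $R$ large and absorb the small multiples of
$\tau^2$ in \eqref{eq:exp}. As its left hand side is negative, we conclude that
\begin{equation}\label{eq:apriori}
\tau^2+\theta\log(1+W)\le C\eta .
\end{equation}

\emph{Step 2: $\av{|g|^r}=o(\eta)$.} We claim that $W^\theta\le C\eta^\theta$. Recall that
$\theta^\theta\ge1/2$. If $\eta\le\theta$, then \eqref{eq:apriori} gives
$W\le C\eta/\theta$. If $\eta>\theta$, it gives $W^\theta\le C$, while
$\eta^\theta\ge1/2$. The claim follows in both cases. By Lemma~\ref{lem:cont} we may apply
\eqref{eq:main}, with the constant $C_r/2$, to $f$. This yields
$$
\av{|g|^r}^{\theta+2/r}\le CE(f)\av{y|g|^r}^\theta\le C\eta\,W^\theta\le C\eta^{1+\theta},
$$
and the assertion follows from $2/r\le2/r_1<1$.

\emph{Step 3: passage to the limit.} By \eqref{eq:tau} and \eqref{eq:apriori} the functions
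$f/\sqrt\eta$ are bounded in $\dot S^1$. We may assume that they converge to a function
$\phi_*\hat g$ weakly in $\dot S^1$, strongly in $L^2(N,B^{-1}dx)$, and almost everywhere.
Expressions involving $\hat g$ will refer to the exponent $r_*$.

The moments $\av g$, $\av{vg}$ and $\av{yg}$, divided by $\sqrt\eta$, converge to those of
$\hat g$. For the last one we use the uniform bound for the tail $y>R$ from Step 1. Thus
$\mathcal K(g)/\eta\to\mathcal K(\hat g)$. Also $\av{\hat g}=0$, since
$2\av g=-\eta-\av{g^2}=O(\eta)$. By weak lower semicontinuity,
$\liminf\mathcal E(g)/\eta\ge\mathcal E(\hat g)$. For every $\epsilon>0$ we have
$\Theta\le(r-2+\epsilon)g^2+C_\epsilon|g|^r$, so Step 2 and $\av\Theta=\eta$ give
$\lim\gamma\le\av{\hat g^2}$. Finally, the part of $W$ coming from $y\le R$ is $O(R\eta)$,
and $\Theta/\eta\to(r_*-2)\hat g^2$ almost everywhere. Applying Fatou's lemma to this part
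and letting $R\to\infty$, we find
$$
\liminf\frac{\log(1+W)}\eta\ge\frac{r_*(r_*-2)}{2V_0}\av{y\hat g^2}.
$$
Dividing \eqref{eq:exp} by $\eta$ we therefore obtain $\mathcal Q(\hat g)\le-c$, where
$$
\mathcal Q(g)=\frac{\mathcal E(g)-2n\av{g^2}}{E_0}-\mathcal K(g)
+\frac{\theta r(r-2)}{2V_0}\av{yg^2},\qquad r=r_* .
$$

But $\mathcal Q$ is the second variation of $\log\Phi_{r_*}$ at $\phi_*$. Indeed, let
$g=g_0-\av{g_0}$ with $g_0\in C_0^\infty(N)$, and let
$$
\psi_\epsilon=\frac{1+\epsilon g}{\av{(1+\epsilon g)^{r_*}}^{1/r_*}}
=1+\epsilon g+O(\epsilon^2).
$$
The identities \eqref{eq:exact} require only $u\ge0$ and $M(u)=1$. They give
$$
\log\Phi_{r_*}(\phi_*\psi_\epsilon)=\epsilon^2\mathcal Q(g)+O(\epsilon^3).
$$
Since $\sigma(r_*)=1$, we get $\mathcal Q(g)\ge0$. By \eqref{eq:gs} and \eqref{eq:hardy},
$\mathcal Q(g)$ and $\av g$ depend continuously on $\phi_*g\in\dot S^1$. Hence
$\mathcal Q(\hat g)\ge0$ by density, a contradiction.
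\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:Lp}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know that $\sigma(2^*)=1$. Let $r_*$ be the infimum of those $r\in(2,2^*]$ for which
$\sigma=1$ on $[r,2^*]$, and suppose that $r_*>2$. For each fixed nonzero
$u\in C_0^\infty(N)$ the quotient $\Phi_r(u)$ is continuous in $r$, so $\sigma(r_*)=1$ by
density. By the definition of $r_*$ there is a sequence $r_k$ as in \eqref{eq:hyp} with
$\epsilon_k:=1-\sigma(r_k)>0$. Lemma~\ref{lem:cont} shows that $\epsilon_k\to0$. By
Proposition \ref{prop:A}, for each $k$ we can choose a normalised function $u_k$ with
$$
\Phi_{r_k}(u_k)\le1-\frac{\epsilon_k}2,\qquad\eta(u_k)\le2\epsilon_k .
$$
Here $\eta(u_k)>0$, because $\Phi_{r_k}(u_k)\ne1$. Thus
$\log\Phi_{r_k}(u_k)\le-\eta(u_k)/4$, which contradicts Proposition \ref{prop:B}. Hence
$\sigma=1$ on $(2,2^*]$, and \eqref{eq:main} is proved.

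The functions listed in the theorem are obtained from $\phi$ by dilations, central
translations and multiplication by constants, so they give equality. Conversely, let
$r<2^*$ and let $u\ne0$ give equality. As $\theta>0$, we must have $\bar v=0$ and
$\Phi_r(u)=1$. We normalise $|u|$ and apply Proposition \ref{prop:A} to the resulting
constant sequence. This gives $\eta=0$, and so
$|u(x)|=c\,\phi(\delta_t(x_0^{-1}x))$ for some $c,t>0$ and $x_0=(v_0,z_0)$. Here
$v_0=\bar v=0$. The function $u/|u|$ takes only the values $\pm1$ and has a locally square
integrable horizontal gradient. This gradient must vanish, so $u$ has constant sign.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
The assumptions give $2<r<2^*$. We may suppose that the left hand side is finite. Let
$w=|u|^{q/r}$. Since $2q/r-2=q(1-2/p)$, H\"older's inequality gives
$$
\int_N|\nabla w|^2\le\frac{q^2}{r^2}\Big(\int_N|v|^{2-p}|\nabla u|^p\Big)^{\frac2p}
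\Big(\int_N|v|^2|u|^q\Big)^{1-\frac2p}.
$$
Hence $w\in\mathcal D_r$, and the inequality follows from Theorem \ref{thm:main}. Equality
forces $w$ to be an extremal of \eqref{eq:main}. As $\beta/q=p/(2(q-p))$, the function $u$
then has the stated form. Conversely, for $u=B^{-\beta/q}$ the identity
$|\nabla B|^2=|v|^2B$ shows that $|v|^{2-p}|\nabla u|^p$ is a constant multiple of
$|v|^2u^q$. So H\"older's inequality is an equality as well.
\end{proof}

\begin{rem}
Since $\sigma(r)=1$, Proposition \ref{prop:A} shows that $\eta(u_k)\to0$ for every
normalised minimising sequence when $2<r<2^*$. By the first lines of Step 1 above, such a
sequence converges to $\phi$ in $\dot S^1$.
\end{rem}

\end{document}
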